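\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Lc}{\mathcal L}
\newcommand{\bb}{\mathbf b}
\newcommand{\bs}{\mathbf s}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Sharp dependence on the dimension in the discrete time approximation of fully nonlinear HJB equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

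\begin{abstract}
Kharroubi, Langren\'e and Pham derived from BSDEs with nonpositive jumps a scheme for degenerate Hamilton-Jacobi-Bellman equations, intended for high dimension. We study how its error depends on the state dimension $d$ and on the control set $A$. Up to a constant depending only on the horizon and on the Lipschitz and growth bounds of the data, the error at time step $h$ is at most
\[
\min\Big\{\inf_{\delta>0}\big(\delta+\sqrt{N_A(\delta)h}\big),\ \sqrt{dh\log(e+1/(dh))},\ d\sqrt h\Big\},
\]
where $N_A$ is the covering number of $A$. For every compact $A$, the first term is the exact worst case order over all dimensions. It equals $h^{1/(q+2)}$, up to constants, when $A\subset\R^q$ has an interior point. The second term is optimal over all control sets up to its logarithm, and the worst case number of time steps needed for a given accuracy is exactly linear in $d$. The driver may be any Lipschitz function of $(y,z)$, and no ellipticity or boundedness is required.
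\end{abstract}

\section{Introduction}

This paper deals with the time discretization, in high dimension, of the Hamilton-Jacobi-Bellman (HJB) equation
\begin{equation}\label{HJB}
\partial_tv+\sup_{a\in A}\Big[b(x,a)\cdot D_xv+\tfrac12\tr\big(\sigma\sigma^\top(x,a)D^2_xv\big)+f\big(x,a,v,\sigma^\top(x,a)D_xv\big)\Big]=0
\end{equation}
on $[0,T)\times\R^d$, with $v(T,\cdot)=g$. The set $A\subset\R^q$ is compact, the data are Lipschitz, and $\sigma$ may degenerate.

Let $I$ be the $A$-valued process which jumps to the marks of a Poisson measure $\mu$ of finite intensity $\lambda(da)dt$, and let $dX=b(X,I)dt+\sigma(X,I)dW$. Kharroubi and Pham \cite{KP} identified $Y_t=v(t,X_t)$, under suitable conditions on $A$ and $\lambda$, with the minimal solution of a backward stochastic differential equation (BSDE) with nonpositive jumps. From this representation, Kharroubi, Langren\'e and Pham \cite{KLP} obtained the following scheme on a grid $\pi=\{0=t_0<\dots<t_n=T\}$. Put $h_k=t_{k+1}-t_k$, $\Delta W_k=W_{t_{k+1}}-W_{t_k}$ and $x'=x+h_kb(x,a)+\sigma(x,a)\Delta W_k$. Starting from $\bar v_n^\pi=g$, set
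\begin{equation}\label{scheme}
\left\{\begin{aligned}
\bar z_k^\pi(x,a)&=h_k^{-1}\E\big[\bar v_{k+1}^\pi(x')\Delta W_k\big],\\
\bar\vartheta_k^\pi(x,a)&=\E\big[\bar v_{k+1}^\pi(x')\big]+h_kf\big(x,a,\bar\vartheta_k^\pi(x,a),\bar z_k^\pi(x,a)\big),\\
\bar v_k^\pi(x)&=\max_{a\in A}\bar\vartheta_k^\pi(x,a).
\end{aligned}\right.
\end{equation}
Then $Y_{t_k}$ is approximated by $\bar Y^\pi_{t_k}=\bar v_k^\pi(\bar X^\pi_{t_k})$, where $\bar X^\pi$ is the Euler scheme of $X$.

Write $|\pi|=\max_kh_k$. For bounded data and a driver independent of $z$ and convex in $y$, the error is bounded in \cite{KLP} by $C|\pi|^{1/2}$ on one side and $C|\pi|^{1/10}$ on the other, using the method of Barles and Jakobsen \cite{BJ}. When $f=f(x,a)$, the second exponent becomes $1/6$ by Krylov's theorem on piecewise constant policies \cite{K99}. Jakobsen, Picarelli and Reisinger \cite{JPR} raised Krylov's exponent to $1/4$. This is the best published exponent we know for such data; see also \cite{BCSW}. In these results the dimension is fixed. With an uncontrolled diffusion and a convexity condition, Lauri\`ere and Talbi \cite{LT} obtain the order $1/4$ for particle systems, uniformly in the number of particles.

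Since \eqref{scheme} is meant for large $d$, we ask which rate holds uniformly in $d$, and how the number of steps must grow with $d$ when the control set is arbitrary. Let $N_A(\delta)$ be the least number of closed balls of radius $\delta$, centered in $A$, which cover $A$. Define
\begin{equation}\label{rates}
\Ec_A(h)=\inf_{\delta>0}\Big(\delta+\sqrt{N_A(\delta)\,h}\Big),\qquad
\Ec_d(h)=\sqrt{dh\,\min\Big\{d,\ \log\Big(e+\frac1{dh}\Big)\Big\}}.
\end{equation}
We prove in Theorem \ref{main} that the error is at most $C(1+|x|)\min\{\Ec_A(|\pi|),\Ec_d(|\pi|)\}$, with $C$ independent of $d$, $q$ and $A$. This holds for arbitrary grids, unbounded coefficients and all Lipschitz drivers $f(x,a,y,z)$. Together with the lower bounds of Theorem \ref{lower}, it answers both questions.
\begin{itemize}
\item For every compact $A$, the worst case error over all dimensions is of exact order $\min\{1,\Ec_A(|\pi|)\}$ on regular grids. For $A=[0,1]^q$, the optimal dimension-free exponent is $1/(q+2)$. In particular the exponent $1/4$ cannot hold uniformly in $d$ when $q\geq3$.
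\item In dimension $d$, accuracy $\eps$ is reached with $O(d\eps^{-2}\log(1/\eps))$ equal steps for every control set, and some problems require $d\eps^{-2}/16$ of them.
\end{itemize}
For fixed $d$, the theorem also contains the order $|\pi|^{1/2}$. We have not been able to decide whether $\Ec_d(h)$ can be replaced by $\sqrt{dh}$.

The proofs treat $Y$ as a forward state variable, as in stochastic target problems \cite{ST} and their level set formulation \cite{BPZ}. Along an optimal trajectory of the scheme, the gradient of the value has bounded quadratic variation. This is a controlled analog of Zhang's path regularity \cite{Z}. For the bound $\Ec_A$, we regroup the Brownian increments of such a trajectory according to the control in use, by the argument behind Knight's theorem \cite[Chapter V]{RY}. For the bound $\Ec_d$, we follow Krylov's plan of shaking the coefficients and smoothing \cite{K99,K00}. In place of a consistency estimate, we write the generator of the smoothed function as a combination of one-step inequalities whose weights are nonnegative, exactly or up to an exponentially small error. The Gaussian kernel plays a role similar to that of the invariant Gaussian law in the balancing walk of Liu, Sah and Sawhney \cite{LSS}.

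Section 2 contains the assumptions and the one-step inequalities. Section 3 proves the upper bounds and Section 4 the lower bounds. Section 5 applies the results to the BSDE with nonpositive jumps and to the optimal control.

\section{The discrete time scheme}

We write $|\cdot|$ for the Euclidean and Frobenius norms and $\|\cdot\|_2$ for the norm of $L^2(\Omega)$. The Brownian motion $W$ is $d$-dimensional. The following conditions hold throughout, for some $L\geq1$ and all values of the arguments.

\medskip\noindent\textbf{(H1)} $|b(0,a)|+|\sigma(0,a)|\leq L$, and
\[
|b(x_1,a_1)-b(x_2,a_2)|+|\sigma(x_1,a_1)-\sigma(x_2,a_2)|\leq L(|x_1-x_2|+|a_1-a_2|).
\]
\textbf{(H2)} $|f(0,a,0,0)|+|g(0)|\leq L$, the function $g$ is $L$-Lipschitz, and $f$ is $L$-Lipschitz in each of its four arguments.

\medskip
All grids satisfy $L|\pi|\leq1/2$, so that the implicit equation in \eqref{scheme} has a unique solution. \emph{The letter $C$ denotes constants depending only on $L$ and on an upper bound for $T$.} The usual moment and stability estimates for Lipschitz SDEs, Euler schemes and BSDEs hold with such constants: their proofs use only It\^o's formula, Gronwall's lemma and martingale inequalities valid in Hilbert spaces.

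A control is an $A$-valued process $\alpha$, progressive for the filtration of $W$. Let $J(x,\alpha)=Y_0^\alpha$, where
\[
dX^\alpha=b(X^\alpha,\alpha)dt+\sigma(X^\alpha,\alpha)dW,\qquad
dY^\alpha=-f(X^\alpha,\alpha,Y^\alpha,Z^\alpha)dt+Z^\alpha\cdot dW,
\]
with $X_0^\alpha=x$ and $Y_T^\alpha=g(X_T^\alpha)$. By Peng \cite{P} and Buckdahn and Li \cite{BL}, equation \eqref{HJB} has a unique continuous viscosity solution $v$ of linear growth. It is given by $v(0,x)=\sup_\alpha J(x,\alpha)$, and likewise at later times. It satisfies
\begin{equation}\label{regv}
|v(t,0)|\leq C,\qquad |v(t,x_1)-v(s,x_2)|\leq C\big(|x_1-x_2|+(1+|x_1|)|t-s|^{1/2}\big).
\end{equation}
We omit the superscript $\pi$ when only one grid is involved.

\begin{Lemma}\label{lip}
The functions $\bar v_k$ and $\bar\vartheta_k(\cdot,a)$ are $\ell$-Lipschitz for a constant $\ell=\ell(L,T)$, and $|\bar v_k(0)|\leq C$.
\end{Lemma}

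\begin{proof}
Every $D\in L^2$ satisfies $|\E[D\Delta W_k]|\leq\sqrt{h_k}\|D-\E D\|_2$, and therefore
\begin{equation}\label{CS}
|\E D|+L|\E[D\Delta W_k]|\leq(1+L^2h_k)^{1/2}\|D\|_2.
\end{equation}
Suppose that $\bar v_{k+1}$ is $\ell_{k+1}$-Lipschitz. Take $D=\bar v_{k+1}(x_1')-\bar v_{k+1}(x_2')$ and use $\|x_1'-x_2'\|_2\leq(1+Ch_k)|x_1-x_2|$. This gives a Lipschitz constant $\ell_k$ for $\bar\vartheta_k(\cdot,a)$, and so for $\bar v_k$, with $(1-Lh_k)\ell_k\leq(1+Ch_k)\ell_{k+1}+Lh_k$. The choice $D=\bar v_{k+1}(x')$ gives a recursion of the same form for $\sup_x|\bar v_k(x)|(1+|x|^2)^{-1/2}$. Gronwall's lemma concludes.
\end{proof}

For $\xi=(x,y)\in\R^{d+1}$, define
\[
V_k(\xi)=\big(y-\bar v_k(x)\big)_+^2.
\]
When $f$ depends on $z$, the scheme need not be monotone or convex. The functions $V_k$ nevertheless satisfy linear inequalities.

\begin{Lemma}\label{onestep}
Let $a\in A$, $z\in\R^d$ and $y'=y-h_kf(x,a,y,z)+z\cdot\Delta W_k$. Then, with $C_1=C_1(L,T)$,
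\[
V_k(x,y)\leq e^{C_1h_k}\E V_{k+1}(x',y')+Ch_k^2(1+|x|^2+|z|^2).
\]
\end{Lemma}

\begin{proof}
Let $u=y-\bar\vartheta_k(x,a)$. Since $V_k(x,y)\leq u_+^2$, we may assume $u>0$. The variable $D=y'-\bar v_{k+1}(x')$ satisfies $\E[D\Delta W_k]=h_k(z-\bar z_k(x,a))$. Hence
\[
(1-Lh_k)u\leq\E D+L|\E[D\Delta W_k]|=\E[D(1+\eta)],
\]
where $\eta$ is $L$ times the component of $\Delta W_k$ along a suitable unit vector. Let $\eta_1$ be the projection of $\eta$ on $[-1,1]$. It is centered, $1+\eta_1\geq0$, and $\|\eta-\eta_1\|_2\leq\|\eta^2\|_2\leq Ch_k$. Thus
\[
\E[D(1+\eta)]\leq(1+L^2h_k)^{1/2}\|D_+\|_2+Ch_k\|D-\E D\|_2.
\]
By Lemma \ref{lip}, $\|D-\E D\|_2\leq C\sqrt{h_k}(1+|x|+|z|)$. It remains to square, using $(r+s)^2\leq(1+h_k)r^2+(1+h_k^{-1})s^2$.
\end{proof}

Let $\Theta=A\times\{p\in\R^d:|p|\leq\ell\}$. For $\theta=(a,p)\in\Theta$, put
\[
\bb(\xi,\theta)=\begin{pmatrix}b(x,a)\\-f(x,a,y,\sigma^\top(x,a)p)\end{pmatrix},\qquad
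\bs(\xi,\theta)=\begin{pmatrix}\sigma(x,a)\\p^\top\sigma(x,a)\end{pmatrix}.
\]
These coefficients are bounded by $C(1+|\xi|)$, and
\begin{equation}\label{coef}
|(\bb,\bs)(\xi_1,\theta_1)-(\bb,\bs)(\xi_2,\theta_2)|\leq C\big(|\xi_1-\xi_2|+|a_1-a_2|+(1+|\xi_1|)|p_1-p_2|\big).
\end{equation}
The next lemma allows us to alter them at a quadratic cost.

\begin{Lemma}\label{shake}
There are functions $U_k$ on $\R^{d+1}$ such that $V_k\leq U_k\leq CV_k$, the function $U_k+C|\cdot|^2$ is convex, and
\begin{equation}\label{robust}
U_k(\xi)\leq\E U_{k+1}(\xi+h_k\beta+\varsigma\Delta W_k)+Ch_k\Big(|(\beta,\varsigma)-(\bb,\bs)(\xi,\theta)|^2+h_k(1+|\xi|^2)\Big)
\end{equation}
for all $k<n$, $\xi,\beta\in\R^{d+1}$, $\varsigma\in\R^{(d+1)\times d}$ and $\theta\in\Theta$.
\end{Lemma}

\begin{proof}
With $C_2\geq0$ to be chosen, set $\Lambda_k=2(1+\ell^2)e^{C_1T+C_2(T-t_k)}$ and
\[
U_k(\xi)=\sup_\zeta\big\{e^{C_1t_k}V_k(\zeta)-\Lambda_k|\xi-\zeta|^2\big\}.
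\]
Then $U_k\geq V_k$ and $U_k+\Lambda_k|\cdot|^2$ is convex. The bound $U_k\leq CV_k$ follows from $V_k(\zeta)\leq2V_k(\xi)+2(1+\ell^2)|\xi-\zeta|^2$.

Let $\xi'=\xi+h_k\beta+\varsigma\Delta W_k$ and $\zeta'=\zeta+h_k\bb(\zeta,\theta)+\bs(\zeta,\theta)\Delta W_k$. Lemma \ref{onestep} and \eqref{coef} give
\begin{align*}
e^{C_1t_k}V_k(\zeta)&\leq\E U_{k+1}(\xi')+\Lambda_{k+1}\E|\xi'-\zeta'|^2+Ch_k^2(1+|\xi|^2+|\xi-\zeta|^2),\\
\E|\xi'-\zeta'|^2&\leq(1+Ch_k)|\xi-\zeta|^2+Ch_k|(\beta,\varsigma)-(\bb,\bs)(\xi,\theta)|^2,
\end{align*}
with constants independent of $C_2$. For $C_2$ large, the total coefficient of $|\xi-\zeta|^2$ is at most $\Lambda_k$. Taking the supremum over $\zeta$ proves \eqref{robust}.
\end{proof}

Semiconvexity with quadratic growth, and \eqref{robust} with $\beta=0$, $\varsigma=0$, give respectively
\begin{equation}\label{mono}
|DU_k(\xi)|\leq C(1+|\xi|)\ \text{ a.e.},\qquad U_i(\xi)\leq U_j(\xi)+C(t_j-t_i)(1+|\xi|^2)\quad(i\leq j).
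\end{equation}

\section{Convergence of the scheme}

\subsection{Convergence result}

We first turn an optimal trajectory of the scheme into a continuous time process whose control $p$ oscillates little.

\begin{Proposition}\label{traj}
Fix a grid $\pi$ and $x\in\R^d$. There are a filtration $(\Gc_t)$, generated by $W$ and by random vectors independent of $W$ revealed at the grid times, and an adapted $\Theta$-valued process $\theta=(\alpha,p)$, constant on each $[t_k,t_{k+1})$, with the following properties.

\noindent{\rm(i)} The solution $\Xi=(\Xi^x,\Xi^y)$ of $d\Xi=\bb(\Xi,\theta)dt+\bs(\Xi,\theta)dW$, $\Xi_0=(x,\bar v_0^\pi(x))$, satisfies
\[
\|\Xi_T^y-g(\Xi_T^x)\|_2\leq C(1+|x|)|\pi|^{1/2}.
\]
{\rm(ii)} For all stopping times $T_0\leq\dots\leq T_m$ with values in $\pi$,
\[
\Big\|\sum_{j<m}\ \sup_{T_j\leq t\leq T_{j+1}}|p_t-p_{T_j}|^2\Big\|_2\leq C.
\]
\end{Proposition}

\begin{proof}
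\textbf{Step 1.} \emph{Construction.} Mollify $b,\sigma,f$ in $(x,y,z)$ at a small scale $\eps$. In \eqref{scheme}, add $\eps G_k$ to $x'$, where the $G_k\sim\mathcal N(0,I/d)$ are independent of each other and of $W$, and $G_k$ is revealed at time $t_{k+1}$. Denote the resulting functions by $\hat v_k,\hat\vartheta_k,\hat z_k$. The Lipschitz bound of Lemma \ref{lip} is unchanged. Backward induction with \eqref{CS} shows that $\hat v_k\to\bar v_k$ uniformly as $\eps\to0$. By the implicit function theorem, $\hat\vartheta_k(\cdot,a)$ is $C^1$. In the computations below, $b,\sigma,f$ are the mollified data.

Let $\hat X$ be the perturbed Euler chain started at $x$, controlled by a Borel maximizer $\alpha_k$ of $\hat\vartheta_k(\hat X_k,\cdot)$. For small $\eps$ we have $\E\max_k|\hat X_k|^4\leq C(1+|x|^4)$. Set $p_k=D_x\hat\vartheta_k(\hat X_k,\alpha_k)$ for $k<n$ and $p_n=Dg(\hat X_n)$. For $k\geq1$, $\hat X_k$ has a density, so $\hat v_k$ is a.s. differentiable at $\hat X_k$. Since $\hat v_k\geq\hat\vartheta_k(\cdot,\alpha_k)$ with equality at that point, $p_k=D\hat v_k(\hat X_k)$ a.s. We take $\theta_t=(\alpha_k,p_k)$ on $[t_k,t_{k+1})$ and $\theta_T=(\alpha_{n-1},p_n)$.

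\smallskip\noindent\textbf{Step 2.} \emph{Proof of (ii).} Write $\E_k=\E[\cdot|\Gc_{t_k}]$ and $\nu_k^2=\E_k|p_{k+1}-\E_kp_{k+1}|^2$. Differentiating the scheme along a unit vector $u$ gives
\[
(1-h_kf_y)\,p_k\cdot u=\E_k[p_{k+1}\cdot(u+\Gamma)]+h_kf_x\cdot u,
\]
where $u+\Gamma=(u+h_kD_ub+D_u\sigma\,\Delta W_k)(1+f_z\cdot\Delta W_k)$. We have $|\E_k\Gamma|+\E_k|\Gamma|^2\leq Ch_k$. It follows that
\begin{equation}\label{adj}
|p_k-\E_kp_{k+1}|\leq C(h_k+\sqrt{h_k}\,\nu_k).
\end{equation}
As $|p_k|\leq\ell$, this yields $\E_k|p_{k+1}|^2-|p_k|^2\geq\nu_k^2/2-Ch_k$. Hence $\E[\sum_{t_k\geq\tau}\nu_k^2|\Gc_\tau]\leq C$ for every $\pi$-valued stopping time $\tau$.

Let $S_j$ be the $j$-th term of the sum in (ii). Apply Doob's inequality to the martingale part of $(p_k)$, and \eqref{adj} with the Cauchy-Schwarz inequality to its predictable part. We get $\E[\sum_{i\geq j}S_i|\Gc_{T_j}]\leq C$. Since $S_j\leq4\ell^2$ and $S_j$ is $\Gc_{T_{j+1}}$-measurable,
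\[
\E\Big(\sum_jS_j\Big)^2=\E\sum_jS_j\Big(S_j+2\E\Big[\sum_{i>j}S_i\Big|\Gc_{T_{j+1}}\Big]\Big)\leq C.
\]
This is (ii). The same computation gives $\|\sum_k\nu_k^2\|_2\leq C$.

\smallskip\noindent\textbf{Step 3.} \emph{Proof of (i).} Let $\hat Y_k=\hat v_k(\hat X_k)$ and $\sigma_k=\sigma(\hat X_k,\alpha_k)$. Gaussian integration by parts gives $\hat z_k(\hat X_k,\alpha_k)=\sigma_k^\top\E_kp_{k+1}$. Thus
\[
\hat Y_{k+1}=\hat Y_k-h_kf(\hat X_k,\alpha_k,\hat Y_k,\sigma_k^\top p_k)+p_k^\top\sigma_k\Delta W_k+h_kr_k+r_k',
\]
with $|r_k|\leq L|\sigma_k||p_k-\E_kp_{k+1}|$ and $r_k'=\hat Y_{k+1}-\E_k\hat Y_{k+1}-p_k^\top\sigma_k\Delta W_k$. The Gaussian Poincar\'e inequality gives $\E_k|r_k'|^2\leq h_k|\sigma_k|^2\E_k|p_{k+1}-p_k|^2+\eps^2\ell^2$. By Step 2,
\begin{align*}
\E\sum_k\big(h_k|r_k|^2+|r_k'|^2\big)&\leq C|\pi|\,\E\Big[\big(1+\max_k|\hat X_k|^2\big)\Big(1+\sum_k\nu_k^2\Big)\Big]+n\eps^2\ell^2\\
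&\leq C(1+|x|^2)|\pi|+n\eps^2\ell^2.
\end{align*}
So $(\hat X,\hat Y)$ is the Euler scheme of $\Xi$, perturbed by the drifts $r_k$, the martingale differences $r_k'$, and terms which vanish in $L^2$ with $\eps$. For $\eps$ small, stability and the strong Euler estimate give $\|(\hat X_n,\hat Y_n)-\Xi_T\|_2\leq C(1+|x|)|\pi|^{1/2}$. Since $\hat Y_n=g(\hat X_n)$, (i) follows.
\end{proof}

\begin{Corollary}\label{conv}
{\rm(a)} There is a control $\alpha$, constant on the intervals of $\pi$, such that
\[
|J(x,\alpha)-\bar v_0^\pi(x)|\leq C(1+|x|)|\pi|^{1/2}.
\]
{\rm(b)} Along the regular dyadic grids $\pi_m$, we have $\bar v_0^{\pi_m}(x)\to v(0,x)$.
\end{Corollary}

\begin{proof}
(a) Freeze the auxiliary vectors at a value for which the bound (i) holds conditionally. Then $\alpha$ is a control, and $(\Xi^y,\sigma^\top(\Xi^x,\alpha)p)$ solves the BSDE of $(Y^\alpha,Z^\alpha)$ with terminal value $\Xi_T^y$. BSDE stability gives the claim.

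(b) By (a), $\limsup_m\bar v_0^{\pi_m}(x)\leq v(0,x)$. Given a control $\alpha$, approximate $(\alpha,Z^\alpha)$ in $L^2(dt\otimes d\mathbb P)$ by adapted $A\times\R^d$-valued step processes on $\pi_m$. Use them as $(a,z)$ in the recursion $(x,y)\mapsto(x',y')$ of Lemma \ref{onestep}, started at $(x,J(x,\alpha))$. By stability, its terminal value tends in $L^2$ to $(X_T^\alpha,g(X_T^\alpha))$. Iterating the lemma gives $(J(x,\alpha)-\bar v_0^{\pi_m}(x))_+\to0$, and $\alpha$ is arbitrary.
\end{proof}

\subsection{Rate of convergence}

Recall \eqref{rates} and put $\Ec(h)=\min\{1,\Ec_A(h),\Ec_d(h)\}$. Our main result is the following.

\begin{Theorem}\label{main}
Under {\bf(H1)} and {\bf(H2)}, there is a constant $C$, depending only on $L$ and $T$, such that
\[
-C(1+|x|)|\pi|^{1/2}\ \leq\ v(t_k,x)-\bar v_k^\pi(x)\ \leq\ C(1+|x|)\,\Ec(|\pi|)
\]
for every grid with $L|\pi|\leq1/2$, every $k\leq n$ and every $x\in\R^d$.
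\end{Theorem}

\begin{Remark}
If $A$ has $N$ points, then $\Ec_A(h)\leq\sqrt{Nh}$. If $N_A(\delta)$ is of order $\delta^{-q}$, then $\Ec_A(h)$ is of order $h^{1/(q+2)}$. For a fixed $A\subset\R^q$, accuracy $\eps$ at $|x|\leq1$ is therefore reached with $O(\eps^{-q-2})$ steps in every dimension.
\end{Remark}

We start the proof with some reductions. By time homogeneity and the monotonicity of $\Ec$, we may take $k=0$. The left inequality follows from Corollary \ref{conv}(a), and the bound $C(1+|x|)$ from Lemma \ref{lip} and \eqref{regv}.

For the rest of this section, $h=|\pi|$, the functions $U_k$ belong to the grid $\pi$, and $(\Xi,\theta)$ is given by Proposition \ref{traj} for a \emph{second} grid $\pi'$. Put $\Xi^*=1+\sup_t|\Xi_t|$, so that $\E(\Xi^*)^4\leq C(1+|x|^4)$. We have
\[
U_0(\Xi_0)\geq\big(\bar v_0^{\pi'}(x)-\bar v_0^\pi(x)\big)_+^2,\qquad\E V_n(\Xi_T)\leq C(1+|x|^2)|\pi'|.
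\]
Letting $\pi'$ run through the dyadic grids and using Corollary \ref{conv}(b), we see that it suffices to prove
\begin{equation}\label{goal}
U_0(\Xi_0)\leq C\,\E V_n(\Xi_T)+C(1+|x|^2)\eps^2
\end{equation}
with $\eps$ of order $\Ec_A(h)$, and again with $\eps$ of order $\Ec_d(h)$.

\subsection{Proof of the bound which is uniform in the dimension}

Fix $\delta>0$ and a $\delta$-net $a_1,\dots,a_N$ of $A$ with $N=N_A(\delta)$. Let $i_t$ be the least index such that $|\alpha_t-a_{i_t}|\leq\delta$. We prove \eqref{goal} with $\eps^2=\delta^2+Nh$.

\smallskip\noindent\textbf{Step 1.} \emph{A random partition of $[0,T]$.} Give each index a credit, initially zero, which is spent at unit speed while $i_t$ equals that index. Whenever the current index has no credit, open the next step $k=0,1,\dots,n-1$ of $\pi$: call the current time $\tau_k$ and give the current index the credit $h_k$. Let $\tau_n$ be the time at which one more step would be needed, or $T$ if this does not happen before $T$. Since $\sum_kh_k=T$, all $n$ steps are opened before $T$. After $\tau_n$, spend the remaining credits one after the other, in the order of the indices. This ends at time $T$.

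Let $\Ic_k\subset[\tau_k,T]$ be the set of times at which the credit of step $k$ is spent. These sets are progressive and disjoint, and $\Ic_k$ has length $h_k$. The unspent credit of the steps $j<k$ at time $\tau_k$ is $t_k-\tau_k$, and each index holds at most $h$. Therefore
\begin{equation}\label{lag}
0\leq t_k-\tau_k\leq Nh,\qquad k\leq n.
\end{equation}

Set $G_k=\int_0^T1_{\Ic_k}dW$. For $j\leq k$, the length $l_j$ of $\Ic_j\cap[\tau_k,T]$ is $\Gc_{\tau_k}$-measurable. For $u_0,\dots,u_k\in\R^d$, the martingale $\sum_{j\leq k}u_j\cdot\int_{\tau_k}^\cdot1_{\Ic_j}dW$ has terminal bracket $\sum_jl_j|u_j|^2$. Its complex exponential martingale shows that, given $\Gc_{\tau_k}$, the vectors $\int_{\tau_k}^T1_{\Ic_j}dW$, $j\leq k$, are independent with laws $\mathcal N(0,l_jI)$. Consequently
\begin{equation}\label{knight}
G_k\sim\mathcal N(0,h_kI)\ \text{ is independent of }\ \Gc_{\tau_k}\vee\sigma(G_0,\dots,G_{k-1}).
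\end{equation}

\noindent\textbf{Step 2.} \emph{Freezing the coefficients.} Let $(\beta_k,\varsigma_k)$ be the value of $(\bb,\bs)$ at the state $\Xi_{\tau_k}$ and the control $(a_{i_{\tau_k}},p_{\tau_k})$. Put $(\tilde\beta_t,\tilde\varsigma_t)=(\beta_k,\varsigma_k)$ on $\Ic_k$. We claim that
\begin{equation}\label{stale}
\E\int_0^{\tau_n}\big|(\tilde\beta_t,\tilde\varsigma_t)-(\bb,\bs)(\Xi_t,\theta_t)\big|^2dt\leq C(1+|x|^2)\eps^2.
\end{equation}
Replacing $\alpha_t$ by $a_{i_t}$ costs $C\delta^2$. Now fix an index, and let $T_0\leq\dots\leq T_n$ be the successive times at which it receives credit, completed by the value $T$. By \eqref{coef}, the remaining contribution of this index is at most
\[
Ch\,\E\sum_{j<n}\ \sup_{T_j\leq t\leq T_{j+1}}\Big(|\Xi_t-\Xi_{T_j}|^2+(\Xi^*)^2|p_t-p_{T_j}|^2\Big).
\]
The terms in $\Xi$ contribute at most $Ch(1+|x|^2)$, by Doob's inequality. The construction in Step 1 uses only $\alpha$, whose value on an interval of $\pi'$ is known at its left endpoint. Hence the times $T_j$ remain stopping times when rounded down to $\pi'$, and this rounding does not change the terms in $p$. By Proposition \ref{traj}(ii) and the Cauchy-Schwarz inequality, these terms also contribute at most $Ch(1+|x|^2)$. Summing over the $N$ indices proves \eqref{stale}.

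\smallskip\noindent\textbf{Step 3.} \emph{Conclusion.} Let $\zeta_k=\Xi_0+\sum_{j<k}(h_j\beta_j+\varsigma_jG_j)$. Then
\[
\zeta_k-\Xi_{\tau_k}=\int_0^{\tau_k}\big[(\tilde\beta-\bb(\Xi,\theta))dt+(\tilde\varsigma-\bs(\Xi,\theta))dW\big]+\int_{\tau_k}^T1_{\Ic_0\cup\dots\cup\Ic_{k-1}}(\tilde\beta\,dt+\tilde\varsigma\,dW).
\]
The last integral runs over a set of length $t_k-\tau_k$. Thus \eqref{lag} and \eqref{stale} give $\E|\zeta_k-\Xi_{\tau_k}|^2\leq C(1+|x|^2)\eps^2$, and the same bound for $\E|\zeta_n-\Xi_T|^2$. Also $\E|\zeta_k|^2\leq C(1+|x|^2)$, because $|\tilde\beta|+|\tilde\varsigma|\leq C\Xi^*$. By \eqref{knight}, we can apply \eqref{robust} conditionally at $\zeta_k$. Summing over $k$,
\[
U_0(\Xi_0)\leq\E U_n(\zeta_n)+C\sum_{k<n}h_k\E\big[|\zeta_k-\Xi_{\tau_k}|^2+h(1+|\zeta_k|^2)\big].
\]
Since $U_n(\zeta_n)\leq CV_n(\Xi_T)+C|\zeta_n-\Xi_T|^2$, this proves \eqref{goal}. The infimum over $\delta$ gives the bound $\Ec_A$. \qed

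\subsection{Proof of the bound which is uniform in the control set}

We average the functions $U_k$ in time and in space. The time weights come from an Euler-Maclaurin formula for irregular nodes. In the next lemma, $\asymp$ means comparable up to absolute constants.

\begin{Lemma}\label{weights}
There are an absolute constant $z_0\in(0,1/3]$ and a fixed even probability density $\kappa\asymp(1+|\cdot|)^{-4}$ on $\R$, with $|\kappa^{(j)}|\leq\kappa$ for all $j$, such that the following holds. Let $(s_k)_{k\in\mathbb Z}$ have gaps $H_k=s_{k+1}-s_k\in[1,3]$. There are weights $\omega_k(t)=m_k\kappa(t-s_k)$, with $m_k\asymp1$ and $\sum_k\omega_k=1$, and power series $q_k(z)=\sum_{j\geq0}q_{k,j}(t)z^j$, such that at every $t\in\R$
\begin{gather}
q_{k,0}\asymp\omega_k\asymp\omega_{k+1},\qquad\sum_{j\geq1}|q_{k,j}|z_0^j\leq q_{k,0},\label{qpos}\\
\omega_k'+z\,\omega_k=e^{H_{k-1}z}q_{k-1}(z)-q_k(z),\qquad|z|\leq z_0.\label{EM}
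\end{gather}
\end{Lemma}

\begin{proof}
We first obtain a positive quadrature by duality, as in \cite{MNW}. Let $\mathcal B$ be the space of real Schwartz functions with spectrum in $[-\frac1{12},\frac1{12}]$. For $F\in\mathcal B$, Bernstein's inequality gives
\[
\sum_k\int_{s_k}^{s_{k+1}}|F(s)-F(s_k)|ds\leq3\|F'\|_{L^1}\leq\tfrac14\|F\|_{L^1}.
\]
Hence $\|F\|_{L^1}\leq\frac43\sum_kH_k|F(s_k)|$ and $|\int F-\sum_kH_kF(s_k)|\leq\frac13\sum_kH_k|F(s_k)|$. The Hahn-Banach theorem in $\ell^1$ provides $m_k\in[\frac23H_k,\frac43H_k]$ such that the measure $\varpi=\sum_km_k\delta_{s_k}$ integrates every $F\in\mathcal B$ exactly.

Fix an even probability density $\phi\in\mathcal B$, so that $\varpi*\phi=1$. The function $\psi(s)=1_{s\geq0}-\int_{-\infty}^s\phi$ decays rapidly, has integral zero, and satisfies $\psi'=\delta_0-\phi$. For $j\geq1$, let $B_j=\varpi*\psi^{*j}$. Then $|B_j|\leq C_0^j$ with an absolute $C_0\geq1$, and $B_j*\phi=0$. It follows that $B_1'=\varpi-1$ and $B_{j+1}'=B_j$. So $Q(s,z)=1-\sum_{j\geq1}B_j(s)z^j$ is right-continuous in $s$ and solves $\partial_sQ=zQ-z\varpi$ for $|z|<1/C_0$. For $Q_k=Q(s_k,\cdot)$, this gives
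\begin{equation}\label{bern}
m_kz=e^{H_{k-1}z}Q_{k-1}(z)-Q_k(z).
\end{equation}

Let $z_0=1/(8C_0)$ and $w(s)=\frac32(1+|s|)^{-4}$. Fourier inversion gives $|\phi^{(j)}|\leq K_0^{j+1}w$ for an absolute $K_0$. Also $w*w\asymp\phi*w\asymp w$. A sufficiently large fixed dilation $\kappa$ of the density $\phi*w$ therefore satisfies $|\kappa^{(j)}|\leq z_0^j\kappa$ for all $j$. Moreover $\varpi*\kappa=1$, since the dilation of $\phi$ lies in $\mathcal B$. Define
\[
q_k(z)=Q_k(z+\partial_t)\,\kappa(t-s_k).
\]
Then $|q_{k,0}-\kappa(t-s_k)|+\sum_{j\geq1}|q_{k,j}|z_0^j\leq\sum_{j\geq1}(2C_0z_0)^j\kappa(t-s_k)=\frac13\kappa(t-s_k)$, which gives \eqref{qpos}. Finally, substitute $z+\partial_t$ for $z$ in \eqref{bern} and apply both sides to $\kappa(t-s_k)$. All series converge absolutely, and $e^{H\partial_t}$ is the shift by $H$. This proves \eqref{EM}.
\end{proof}

We may assume $dh\leq1$, as otherwise $\Ec_d(h)\geq1$. For $k\in\mathbb Z$, choose $s_k\in[2k,2k+1]$ such that $hs_k$ either belongs to $\pi$ or lies outside $[0,T]$. Let $U^{(k)}=U_j$, where $t_j$ is the projection of $hs_k$ on $[0,T]$. Put $\iota_k=0$ if $[hs_k,hs_{k+1}]\subset[0,T]$ and $\iota_k=1$ otherwise, and let $\iota(t)=\sum_k\omega_k(t/h)\iota_k$. The decay of $\kappa$ gives
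\begin{equation}\label{edge}
\sum_k\omega_k(t/h)|hs_k-t|\leq Ch,\qquad\int_0^T\iota(t)dt\leq Ch.
\end{equation}

For $R\in\{1,2,4,\dots\}$, let $r(R)=R\sqrt{KMh}$, where $K=K(L,T)$ will be taken large. The integer $M$ and the densities $\rho_R$ on $\R^{d+1}$ are defined as follows.
\begin{itemize}
\item \emph{Case 1:} $d\leq\log(e+1/(dh))$. Take $M=d$. Let $\rho_R$ be the convolution of the dilations of $\kappa^{\otimes(d+1)}$ by the factors $r(1),r(2),r(4),\dots,r(R)$.
\item \emph{Case 2:} $d>\log(e+1/(dh))$. Take $M=\lceil64\log(e+1/(dh))\rceil$. Let $\rho_R$ be the density of $\mathcal N(0,5r(R)^2I)$.
\end{itemize}
Set $\eps^2=dMh$, so that $\sqrt h\leq\eps\leq C\Ec_d(h)\leq C$. In both cases $\rho_R$ is centered, its second moment is at most $CR^2\eps^2$, and $\rho_{2R}$ is the convolution of $\rho_R$ with a centered density. Define the $C^{1,2}$ function
\[
\Psi_R(t,\xi)=\sum_k\omega_k(t/h)\int U^{(k)}(\xi+\zeta)\rho_R(\zeta)d\zeta.
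\]

\begin{Lemma}\label{sub}
If $K$ is large enough, then for all $t\in[0,T]$, $\theta\in\Theta$ and $1+|\xi|\leq R$,
\[
\Big(\partial_t+\bb(\xi,\theta)\cdot D+\tfrac12\tr\big(\bs\bs^\top(\xi,\theta)D^2\big)\Big)\Psi_R(t,\xi)\geq-CR^2\big(\eps^2+\iota(t)\big).
\]
\end{Lemma}

\begin{proof}
\textbf{Step 1.} \emph{Rescaling.} Let $r=r(R)$, $u_k(\zeta)=U^{(k)}(\xi+r\zeta)$ and $\rho(\zeta)=r^{d+1}\rho_R(r\zeta)$. Put $\beta=h\bb(\xi,\theta)/r$ and $\varsigma=\sqrt h\,\bs(\xi,\theta)/r$. With $C$ independent of $K$,
\begin{equation}\label{small}
|\beta|^2+|\varsigma|^2\leq C/(KM).
\end{equation}
Let $\Lc=\beta\cdot D+\frac12\tr(\varsigma\varsigma^\top D^2)$, with semigroup $P_s$. A star denotes the adjoint for $\la u,\varphi\ra=\int u\varphi$. All weights are evaluated at $t/h$. We must show that
\begin{equation}\label{claim}
\la F,\rho\ra\geq-ChR^2(\eps^2+\iota(t)),\qquad\text{where }F=\sum_k(\omega_k'u_k+\omega_k\Lc u_k).
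\end{equation}

By \eqref{mono} and semiconvexity, we have in the sense of distributions
\begin{equation}\label{rough}
u_{k+1}-u_k\geq-w,\qquad\Lc u_k\geq-w,\qquad w(\zeta):=Ch(R^2+r^2|\zeta|^2).
\end{equation}
We also have the finer bound
\begin{equation}\label{fine}
D_k:=P_{H_k}u_{k+1}-u_k\geq-c_k,\qquad c_k(\zeta):=Ch\big(r^2|\zeta|^2+R^2(h+\iota_k)\big).
\end{equation}
If $\iota_k=1$, this follows from \eqref{rough}. If $\iota_k=0$, start from $\xi+r\zeta$ and iterate \eqref{robust} over the steps between $hs_k$ and $hs_{k+1}$, with the constant coefficients $(\bb,\bs)(\xi,\theta)$. The total duration is at most $3h$, and the mean square distance to $\xi$ stays below $2r^2|\zeta|^2+CR^2h$. So \eqref{coef} gives \eqref{fine}.

Mollifying the $u_k$ at a small scale preserves \eqref{rough} and \eqref{fine} with larger constants, and \eqref{claim} passes to the limit. We may thus assume that the $u_k$ are smooth, with derivatives of at most quadratic growth.

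\smallskip\noindent\textbf{Step 2.} \emph{Case 1.} Every partial derivative of $\rho$, of any order, is bounded in absolute value by $\rho$. The absolute values of the coefficients of $\Lc^*$ sum to at most $\sqrt{d+1}\,|\beta|+(d+1)|\varsigma|^2$. By \eqref{small}, this is at most $z_0$ for $K$ large. Hence $|(\Lc^*)^j\rho|\leq z_0^j\rho$, and \eqref{qpos} gives
\[
0\leq q_k(\Lc^*)\rho\leq C\omega_k\rho.
\]
We can substitute $\Lc^*$ for $z$ in \eqref{EM} and apply both sides to $\rho$. By Taylor's formula, the exponential series acts as $P^*_{H_{k-1}}$. Pairing with $u_k$ and summing,
\[
\la F,\rho\ra=\sum_k\la D_k,q_k(\Lc^*)\rho\ra\geq-C\sum_k\omega_k\la c_k,\rho\ra.
\]
This is \eqref{claim}.

\smallskip\noindent\textbf{Step 3.} \emph{Case 2: truncation of the series.} Let $\gamma_j$ be the density of $\mathcal N(0,jI)$, so that $\rho=\gamma_5$. Let $q_k^M$ be the Taylor polynomial of $q_k$ of degree $M$, and define $r_k$ by
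\begin{equation}\label{EMM}
\omega_k'+z\omega_k=e^{H_{k-1}z}q_{k-1}^M(z)-q_k^M(z)+z\,r_k(z).
\end{equation}
By \eqref{EM}, $r_k$ is a polynomial minus $q_{k-1}^M(z)\int_0^{H_{k-1}}e^{sz}ds$, and $-zr_k(z)$ is the part of degree greater than $M$ of $e^{H_{k-1}z}q_{k-1}^M(z)$. Therefore $|zr_k(z)|\leq\sum_{j\leq M}|q_{k-1,j}||z|^j(3|z|)^{M+1-j}e^{3|z|}$. Put $\Phi(z)=(|z|/z_0)^Me^{3|z|}$. By \eqref{qpos}, for all complex $z$,
\begin{equation}\label{scalar}
|r_k(z)|\leq C\omega_k\Phi(z),\qquad|q_k^M(z)-q_{k,0}|\leq q_{k,0}(1+\Phi(z)).
\end{equation}

Let $G$ be a standard Gaussian vector. The identity $\gamma_1(\zeta-u)=\gamma_1(\zeta)\E e^{u\cdot(\zeta+iG)}$ shows that
\[
(\Lc^*)^jP_s^*\gamma_1(\zeta)=\gamma_1(\zeta)\,\E[Z^je^{sZ}],\qquad Z=\beta\cdot(\zeta+iG)+\tfrac12(\zeta+iG)^\top\varsigma\varsigma^\top(\zeta+iG).
\]
With $S_0=\beta\beta^\top+\varsigma\varsigma^\top$ and $\tau^2=\zeta^\top S_0\zeta+G^\top S_0G$, we have $|Z|\leq\tau+\tau^2/2$. So there is an absolute $\Lambda\geq1$ such that $2|Z|/z_0\leq e^{\Lambda\tau^2}$ and $3|Z|\leq1+\Lambda\tau^2$. Set $S=8\Lambda MS_0$. Then
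\[
\Phi(Z)\leq e\,2^{-M}\exp\big((\zeta^\top S\zeta+G^\top SG)/4\big).
\]
By \eqref{small}, we can choose $K$ so that $\tr S\leq1$. In that case $\E e^{G^\top SG/4}=\det(I-S/2)^{-1/2}\leq\sqrt2$. Let $\tilde\gamma$ be the density of $\mathcal N(0,(I-S/2)^{-1})$. Taking real parts and expectations in \eqref{scalar}, we find that $\mathbf q_k=q_k^M(\Lc^*)\gamma_1$ and $\mathbf r_k=r_k(\Lc^*)\gamma_1$ satisfy
\begin{equation}\label{point}
\mathbf q_k^+\leq C\omega_k\tilde\gamma,\qquad\mathbf q_k^-+|\mathbf r_k|\leq C2^{-M}\omega_k\tilde\gamma.
\end{equation}

\noindent\textbf{Step 4.} \emph{Case 2: a Gaussian comparison.} Let $\chi=\gamma_41_{\{\zeta^\top S\zeta\leq M/2\}}$. We claim that
\begin{equation}\label{gauss}
\int(\gamma_4-\chi)\leq\sqrt2\,e^{-M/32},\qquad P_s^*\tilde\gamma*\chi\leq Ce^{M/2}\gamma_5\quad(0\leq s\leq3).
\end{equation}
The first bound is Markov's inequality for $e^{G^\top SG/4}$. For the second, note that $\chi\leq e^{M/2}e^{-\zeta^\top S\zeta}\gamma_4$. This is at most $e^{M/2}$ times the density of $\mathcal N(0,4(I+8S)^{-1})$. Hence $P_s^*\tilde\gamma*\chi$ is at most $e^{M/2}$ times the density of $\mathcal N(s\beta,\Sigma)$, where
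\[
\Sigma=(I-S/2)^{-1}+4(I+8S)^{-1}+s\varsigma\varsigma^\top.
\]
Since $3S_0\leq S\leq I$, we have $\Sigma\geq I$ and $S\leq5I-\Sigma\leq32S$. Thus $\det(5I)/\det\Sigma\leq e^{32}$. Moreover $\Sigma+\beta\beta^\top\leq5I$, which gives $|\zeta|^2/5\leq(\zeta-s\beta)^\top\Sigma^{-1}(\zeta-s\beta)+s^2$. These two inequalities prove \eqref{gauss}.

\smallskip\noindent\textbf{Step 5.} \emph{Case 2: absorption of the errors.} By \eqref{rough}, the functions $F_k^1=u_{k+1}-u_k+w$ and $F_k^2=\Lc u_k+w$ are nonnegative. They satisfy
\[
D_k\leq F_k^1+\int_0^3P_sF_{k+1}^2\,ds,\qquad|\Lc u_k|\leq F_k^2+w.
\]
Summation by parts, with \eqref{EM} at $z=0$, gives
\[
\bar F:=\sum_k(q_{k,0}F_k^1+\omega_kF_k^2)=F+mw,\qquad m=1+\sum_kq_{k,0}\leq C.
\]
From \eqref{EMM} we obtain
\[
\la F,\gamma_1*\chi\ra=\sum_k\Big(\la D_k,\mathbf q_k^+*\chi\ra-\la D_k,\mathbf q_k^-*\chi\ra+\la\Lc u_k,\mathbf r_k*\chi\ra\Big).
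\]
In the first term we use \eqref{fine} and $\mathbf q_k^+*\chi\leq C\omega_k\tilde\gamma*\gamma_4$. In the other two we use \eqref{point}, \eqref{gauss}, \eqref{qpos} and $2^{-M}e^{M/2}\leq e^{-M/6}$. This gives
\[
\la F,\gamma_1*\chi\ra\geq-ChR^2(\eps^2+\iota(t))-Ce^{-M/6}\la\bar F+w,\gamma_5\ra.
\]
Next, $F\geq-mw$ and $\la w^2,\gamma_5\ra^{1/2}\leq ChR^2$. By the Cauchy-Schwarz inequality and \eqref{gauss},
\[
\la F,\gamma_1*(\gamma_4-\chi)\ra\geq-ChR^2e^{-M/64}.
\]
Add the last two inequalities, substitute $\bar F=F+mw$, and use $e^{-M/64}\leq dh\leq\eps^2$. We get
\[
(1+Ce^{-M/6})\la F,\gamma_5\ra\geq-ChR^2(\eps^2+\iota(t)),
\]
which implies \eqref{claim}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Jensen's inequality for the convex functions $U_j+C|\cdot|^2$, together with \eqref{mono} and \eqref{edge}, gives for $1+|\xi|\leq R$
\begin{gather*}
\Psi_{2R}(t,\xi)\geq\Psi_R(t,\xi)-CR^2\eps^2,\qquad|D\Psi_R(t,\xi)|\leq CR,\\
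\Psi_R(0,\xi)\geq U_0(\xi)-CR^2\eps^2,\qquad\Psi_R(T,\xi)\leq CV_n(\xi)+CR^2\eps^2.
\end{gather*}
For the last bound we also used $U_n(\xi+\zeta)\leq CV_n(\xi)+C|\zeta|^2$.

Let $R_t$ be the least power of $2$ strictly larger than $1+\sup_{s\leq t}|\Xi_s|$, so that $R_T\leq2\Xi^*$. Apply It\^o's formula to $\Psi_{R_t}(t,\Xi_t)$ between the jumps of $R$. By Lemma \ref{sub} and \eqref{edge}, the drift contributes at least $-CR_T^2\eps^2$. So do the jumps, whose lower bounds form a geometric series. The stochastic integral has mean zero, its integrand being bounded by $C(\Xi^*)^2$. Taking expectations gives \eqref{goal} with $\eps\leq C\Ec_d(h)$.
\end{proof}

\section{Optimality of the rates}

The lower bounds already hold for control problems with no drift and no running reward.

\begin{Theorem}\label{lower}
Let $T=1$, $b=0$, $f=0$, and let $\pi$ be the regular grid with step $h=1/n$.

\noindent{\rm(a)} There is an absolute $c>0$ with the following property. For every nonempty compact $A$ and every $n$, there are a dimension $d$ and bounded data $\sigma,g$, satisfying {\bf(H1)} and {\bf(H2)} with $L=2$, such that
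\[
v(0,0)-\bar v_0^\pi(0)\geq c\min\{1,\Ec_A(h)\}.
\]
{\rm(b)} For every $d$ and $n$, there are a finite set $A$ and data $\sigma,g$ on $\R^d$, satisfying {\bf(H1)} and {\bf(H2)} with $L=1$, such that
\[
v(0,0)-\bar v_0^\pi(0)\geq\tfrac14\min\{1,\sqrt{dh}\}.
\]
\end{Theorem}

\begin{Remark}
By Theorems \ref{main} and \ref{lower}, the worst case error over all control sets tends to zero if and only if $dh\to0$. Two questions are left open. One is the gap between $\sqrt{dh}$ and $\Ec_d(h)$, which is at most a factor $\sqrt{\log(e+1/(dh))}$. The other is the exact order when $A$ and $d$ are both prescribed.
\end{Remark}

\begin{proof}[Proof of Theorem \ref{lower}]
(a) Let $\delta=c_1\min\{1,\Ec_A(h)\}$, with $c_1\leq1/2$ a small absolute constant, and let $N=N_A(\delta)$. Since $\Ec_A(h)\leq\delta+\sqrt{Nh}$, we have
\begin{equation}\label{choice}
n\delta^2/N\leq4c_1^2.
\end{equation}
A maximal $\delta$-separated set is a $\delta$-net, so $A$ contains points $a_1,\dots,a_N$ at mutual distances greater than $\delta$. For $j\in\delta\mathbb Z^3\cap[-1,1]^3$, $i\leq N$ and $u\in\R^3$, set
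\[
\chi_j(u)=(\delta/2-|u-j|)_+,\qquad s_{ij}(u,a)=\min\big\{\chi_j(u),(\delta/2-|a-a_i|)_+\big\}.
\]
At each point, at most one coordinate of the vector $s=(s_{ij})$ is nonzero. Hence $s$ is $\sqrt2$-Lipschitz and $|s|\leq\delta/2$. The state is $(B,\xi)$, with
\[
dB=d(W^1,W^2,W^3),\qquad d\xi=s(B,\alpha)\,dW^4.
\]
Let $g=\min\{1,\operatorname{dist}(\xi,\mathcal S)\}$, where $\mathcal S$ is the set of vectors with at most $n$ nonzero coordinates. An Euler step changes at most one coordinate of $\xi$. Therefore $\bar v_0^\pi(0)=0$.

In continuous time, use the deterministic control which cycles through $a_1,\dots,a_N$, spending equal times at each, with period $1/m$. Given $B$, the vector $\xi_1$ is centered Gaussian. The variance of its coordinate $(i,j)$ tends boundedly to $Q_j/N$ as $m\to\infty$, where $Q_j=\int_0^1\chi_j(B_t)^2dt$.

The function $\sum_j\chi_j$ is at least $\delta/4$ on a subset of $[-2,2]^3$ whose volume is bounded below. Hence $c\delta^2\leq\E|\xi_1|^2=\sum_j\E Q_j\leq\delta^2/4$. Since $\E|\xi_1|^4\leq\delta^4$, H\"older's inequality gives $\E|\xi_1|\geq c_2\delta$ with an absolute $c_2>0$.

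From any starting point, Brownian motion in $\R^3$ spends an expected total time at most $C\delta^2$ in a ball of radius $\delta$. By the Markov property, $\E Q_j^2\leq C\delta^4\E Q_j$. Consequently
\[
\lim_{m\to\infty}\E\|\xi_1\|_{\ell^4}^4=\frac3N\sum_j\E Q_j^2\leq\frac{C\delta^6}N.
\]
Any $n$ coordinates of $\xi$ have Euclidean norm at most $n^{1/4}\|\xi\|_{\ell^4}$. It follows that $g\geq|\xi|-n^{1/4}\|\xi\|_{\ell^4}-|\xi|^2$. Thus
\[
v(0,0)\geq c_2\delta-C\delta(n\delta^2/N)^{1/4}-\delta^2/4.
\]
By \eqref{choice}, this is at least $c_2\delta/2$ when $c_1$ is small enough.

(b) Let $m=\min\{d,n\}$, $A=\{0,e_1,\dots,e_m\}\subset\R^d$ and $dX=\alpha\,dW^1$. With $\varrho=\sqrt h/3$, put
\[
\varphi(u)=\min\{|u|,2\varrho-|u|\},\qquad g(x)=m^{-1/2}\sum_{i\leq m}\varphi(x_i).
\]
The function $g$ is $1$-Lipschitz. We have $\E|u+W_h^1|\geq\max\{|u|,\E|W_h^1|\}\geq\max\{|u|,2\varrho\}$, so $\E\varphi(u+W_h^1)\leq\varphi(u)$. The control $0$ is therefore optimal at each step of the scheme, and $\bar v_0^\pi(0)=g(0)=0$.

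In continuous time, move the first $m$ coordinates one after the other, each until it reaches $\pm\varrho$, and then use the control $0$. The expected total duration is $m\varrho^2\leq1/9$. So the reward equals $\varrho\sqrt m$ with probability at least $8/9$, and it is always nonnegative. Hence $v(0,0)\geq\frac8{27}\sqrt{mh}$.
\end{proof}

\section{Jump-constrained BSDE and stochastic control problem}

\subsection{Error estimates for the BSDE}

We return to the process $(X,I)$ of the introduction and to $Y_t=v(t,X_t)$. As in \cite{KLP}, let $\mathrm{Err}^\pi_\pm(Y)=\max_{k<n}\|(Y_{t_k}-\bar Y_{t_k}^\pi)_\pm\|_2$.

\begin{Corollary}
There is a constant $C'$, depending only on $L$, $T$, $|X_0|$ and $\lambda(A)$, such that
\[
\mathrm{Err}_-^\pi(Y)\leq C'|\pi|^{1/2},\qquad\mathrm{Err}_+^\pi(Y)\leq C'\Ec(|\pi|).
\]
\end{Corollary}

\begin{proof}
The event that $\mu$ has an atom in $(t_k,t_{k+1}]$ is independent of the past and has probability at most $\lambda(A)|\pi|$. The usual Euler estimate therefore gives $\|X_{t_k}-\bar X_{t_k}^\pi\|_2\leq C'|\pi|^{1/2}$. Combine this with \eqref{regv} and with Theorem \ref{main} at $x=\bar X_{t_k}^\pi$, noting that $\Ec(|\pi|)\geq|\pi|^{1/2}$.
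\end{proof}

The discretely jump-constrained BSDE of \cite{KLP} is described by two functions $\vartheta^\pi$ and $v^\pi$, with $v^\pi(T,\cdot)=g$. For $t\in[t_k,t_{k+1})$, start $(X,I)$ from $(x,a)$ at time $t$. Then $\vartheta^\pi(t,x,a)$ is the initial value of the unconstrained BSDE with jumps on $[t,t_{k+1}]$, with driver $f$ and terminal value $v^\pi(t_{k+1},X_{t_{k+1}})$. At the grid times, $v^\pi(t_k,x)=\sup_a\vartheta^\pi(t_k,x,a)$. Sections 3 and 4.1 of \cite{KLP} show that these functions are well defined and bounded above by $v$. We can now replace the rates $|\pi|^{1/10}$ and $|\pi|^{1/6}$ proved there for $v-\vartheta^\pi$.

\begin{Corollary}
Under {\bf(H1)} and {\bf(H2)}, for all $(t,x,a)\in[0,T)\times\R^d\times A$,
\[
0\leq v(t,x)-\vartheta^\pi(t,x,a)\leq C(1+|x|)\Big(\Ec(|\pi|)+\sqrt{\lambda(A)|\pi|}\Big).
\]
\end{Corollary}

\begin{proof}
Take the control $\alpha$ of Corollary \ref{conv}(a). By Theorem \ref{main}, $J(x,\alpha)\geq v(0,x)-C(1+|x|)\Ec(|\pi|)$. Let $\bar I$ restart from $\alpha_{t_k}$ at each $t_k$ and jump to the marks of $\mu$ in between. Let $\bar J$ be the initial value of the forward-backward system with $\bar I$ in place of $\alpha$. The driver does not involve the jump component, so the comparison theorem and backward induction give $v^\pi(0,x)\geq\bar J$.

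On $[t_k,t_{k+1})$, we have $\bar I=\alpha$ outside an event of probability at most $\lambda(A)|\pi|$, and this event is independent of $(\alpha,X^\alpha,Y^\alpha,Z^\alpha)$. Linear growth and stability give $|\bar J-J(x,\alpha)|\leq C(1+|x|)\sqrt{\lambda(A)|\pi|}$. This proves the stated bound for $v-v^\pi$ at time $0$, and in the same way at every grid time.

For $t\in[t_k,t_{k+1})$, this bound and \eqref{regv} control the $L^2$ distance between the terminal value $v^\pi(t_{k+1},X_{t_{k+1}})$ and the constant $v(t,x)$. The a priori estimate for the BSDE on $[t,t_{k+1}]$ concludes.
\end{proof}

\subsection{Approximate optimal control}

Suppose that $f=f(x,a)$. Let $\hat\alpha$ be the step control obtained by using a Borel maximizer in \eqref{scheme} as a feedback along the controlled Euler chain. As observed in \cite[Section 5.2]{KLP}, $\bar v_0^\pi(x)$ is the expected reward of this chain. By the strong Euler estimate, it differs from $J(x,\hat\alpha)$ by at most $C(1+|x|)|\pi|^{1/2}$. Theorem \ref{main} then gives
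\[
0\leq v(0,x)-J(x,\hat\alpha)\leq C(1+|x|)\,\Ec(|\pi|),
\]
with a constant independent of the dimension and of the control set.

\end{document}
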